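\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Qcm}{\Q^{\mathrm{cm}}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Kah}{\mathrm{K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
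\newtheorem{war}[thm]{Warning}

\numberwithin{equation}{section}

\title{Bordism of algebraic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smooth complex projective varieties span the rational oriented bordism ring. We show that their automorphisms do not span the rational bordism group of diffeomorphisms. In every even real dimension at least $4$, the classes of automorphisms of compact K\"ahler manifolds already have infinite rank modulo the classes of automorphisms of projective varieties. From dimension $6$ on, this persists after multiplication by any manifold of nonzero signature. The obstruction comes from a Hodge index theorem for automorphisms that need not preserve any K\"ahler class. On the other hand, every even dimensional diffeomorphism of zero entropy has a nonzero multiple that is bordant to a combination of algebraic automorphisms.
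\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Very few manifolds carry the structure of a smooth complex projective variety, but bordism is too coarse to notice this. By the work of Thom \cite{Th}, products of projective spaces span the oriented bordism ring rationally, and by the work of Milnor \cite{Mil1}, projective varieties generate the complex bordism ring integrally. In particular, the K\"ahler manifolds of Voisin \cite{Voi}, which are not homotopy equivalent to projective varieties, are still bordant to combinations of them.

There is also a bordism theory of diffeomorphisms. The group $\Delta_m$ consists of closed oriented $m$-manifolds with an orientation preserving diffeomorphism, modulo those that bound together with the diffeomorphism. Kreck \cite{Kr} computed these groups for $m \geq 4$, and they have infinite rank when $m$ is even. Inside $\Delta_{2n}$ we have the subgroups
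$$\Delta^\alg_{2n} \subset \Delta^\Kah_{2n} \subset \Delta_{2n}$$
generated by the holomorphic automorphisms of smooth projective $n$-folds and of compact K\"ahler $n$-folds respectively. The theorems of Thom and Milnor lead to two realization problems.
\begin{enumerate}
\item Does every diffeomorphism have a nonzero multiple whose class lies in $\Delta^\alg_{2n}$?
\item Is this at least true for automorphisms of compact K\"ahler manifolds?
\end{enumerate}
The second is a weak form of the Kodaira problem for automorphisms. Both have stable versions, in which one may first multiply by an even dimensional projective space.

We are not aware of an earlier treatment of these questions in higher dimensions. The difficulty is that automorphisms of positive entropy are far from being classified there. Moreover, such an automorphism preserves neither a Riemannian metric nor a K\"ahler class, so the $G$-signature theorem and the usual equivariant Hodge index theorem say nothing about its bordism class. In this paper we answer both questions in the negative.

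\subsection*{Summary of main results}

A diffeomorphism $f$ of a closed oriented $2n$-manifold $M$ has a signature $\sigma_\alpha(M,f)$ for each complex number $\alpha$ of modulus one. It is the signature of the intersection form on the generalized $\alpha$-eigenspace of $f^*$, and it is a bordism invariant. In Section \ref{IndexSect} we compute these numbers for an arbitrary automorphism of a compact K\"ahler manifold $X$:
$$\sigma_\alpha(X,f) = \sum_{p,q} \ \sum_{r > 0} (-1)^q \dim H^{p,q}(X)_{r\alpha} \quad (\text{Theorem \ref{IndexThm}}),$$
where the subscript denotes a generalized eigenspace. Thus every eigenvalue on the ray through $\alpha$ contributes. The main point is that the elliptic part of $f^*$ always fixes a K\"ahler class, even when $f^*$ does not (Proposition \ref{FixedClass}).

In Section \ref{GaloisSect} we deduce that the signatures of an algebraic automorphism obey a Galois symmetry, and we show that generic automorphisms of complex tori violate it. This gives our main result (Theorem \ref{MainThm}):
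\begin{itemize}
\item for every $n \geq 2$, the group $\Delta^\Kah_{2n} / \Delta^\alg_{2n}$ has infinite rank;
\item for $n \geq 3$, the classes exhibiting this remain independent modulo algebraic classes after multiplication by any closed oriented manifold of nonzero signature.
\end{itemize}
For instance, let $f$ be the diffeomorphism of the real $6$-torus given by the companion matrix of $t^6 + t + 1$. Then, for any $k \geq 0$, no nonzero multiple of $f \times \mathrm{id}_{\Proj^{2k}}$ is bordant to a combination of automorphisms of projective varieties.

In Section \ref{EntropySect} we show that positive entropy is essential here: for diffeomorphisms of zero topological entropy, the first question has an affirmative answer (Theorem \ref{ZeroEntropyThm}).

\subsection*{Related work}

The signatures $\sigma_\alpha$ belong to the theory of isometric structures of Milnor \cite{Mil2} and Levine \cite{Lev}, and their role in bordism is described in Kreck's monograph \cite{Kr}. The group $\Delta_2$ was computed by Bonahon \cite{Bon} and by Edmonds and Ewing \cite{EE}. In that dimension the realization problem is easy, because an automorphism of a curve acts on cohomology with finite order.

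For automorphisms of finite order, Theorem \ref{IndexThm} is the classical equivariant form of the Hodge index theorem. The use of the Hodge--Riemann relations for a map having a K\"ahler class as an eigenvector goes back to Serre \cite{Ser}. We reduce to this situation using an observation of Poincar\'e \cite{Poi} on polynomials with nonnegative coefficients.

K\"ahler automorphisms that do not deform to projective ones are well known. McMullen \cite{McM} constructed such automorphisms of K3 surfaces. Complex tori with an endomorphism whose characteristic polynomial has full symmetric Galois group are the basis of Voisin's solution of the Kodaira problem \cite{Voi}, and we borrow them from her. Those arguments concern a given manifold or cohomology ring. They do not apply to bordism, under which the cohomology can change drastically.

\subsection*{Structure of the paper}

Section \ref{BordismSect} collects what we need about bordism of diffeomorphisms. The main results are proved in Sections \ref{IndexSect} and \ref{GaloisSect}. Kreck's classification is used only in Section \ref{EntropySect}. Manifolds and maps are $C^\infty$, varieties are over $\C$, and both manifolds and varieties may be disconnected. We regard $\Qbar$ as a subfield of $\C$.

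\subsection*{Future work}

We do not determine $\Delta^\alg_{2n} \otimes \Q$ exactly, and we do not know whether our Galois condition is stably sufficient. We also leave open whether K\"ahler automorphisms span $\Delta_{2n} \otimes \Q$ for large $n$, and whether our examples with $n = 2$ survive stabilization.

\section{Bordism of diffeomorphisms and equivariant signatures}\label{BordismSect}

\subsection{Elliptic parts}

Let $g$ be an automorphism of a finite dimensional complex vector space $V$, and denote its generalized eigenspaces by $V_\beta$.

\begin{defn}
The \emph{elliptic part} of $g$ is the automorphism $e$ of $V$ that acts on $V_\beta$ as the scalar $\beta / |\beta|$. Its eigenspaces are
$$V_{(\alpha)} := \bigoplus_{r > 0} V_{r \alpha}, \qquad |\alpha| = 1.$$
\end{defn}

As $e$ is a polynomial in $g$, it preserves every $g$-stable subspace. If $g$ is real, then so is $e$. If $V$ is an algebra and $g$ is an algebra automorphism, then $V_\beta V_\gamma \subset V_{\beta \gamma}$, and hence $e$ is an algebra automorphism as well.

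All our eigenvalues will be algebraic numbers, and we record them in the \emph{character}
$$\ch V := \sum_\beta \dim (V_\beta)\, [\beta] \in \Z[\Qbar^\times].$$
The \emph{radial projection} $\rad$ is the ring endomorphism of $\Z[\Qbar^\times]$ sending $[\beta]$ to $[\beta / |\beta|]$. Thus $\rad \ch V$ is the character of $e$.

\subsection{Signatures}

Let $f$ be an orientation preserving diffeomorphism of a closed oriented $2n$-manifold $M$. The space $H = H^n(M;\C)$ carries the nondegenerate Hermitian form
$$h(x,y) := i^{n^2} \int_M x \cup \bar y,$$
which is invariant under $f^*$. Hence $H_\beta$ and $H_\gamma$ are orthogonal unless $\beta \bar\gamma = 1$. In particular, $H$ is the orthogonal direct sum of the spaces $H_{(\alpha)}$.

\begin{defn}
For $|\alpha| = 1$, let $\sigma_\alpha(M,f)$ be the signature of $h$ on $H_\alpha$. The \emph{equivariant signature} of $(M,f)$ is
$$\sigma(M,f) := \sum_{|\alpha| = 1} \sigma_\alpha(M,f)\, [\alpha] \in \Z[\Qbar^\times].$$
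\end{defn}

The following properties are standard.

\begin{prop}\label{BasicProps}
Let $(M,f)$ be as above.
\begin{enumerate}
\item The signature of $h$ on $H_{(\alpha)}$ equals $\sigma_\alpha(M,f)$.
\item We have $\sigma_{\bar\alpha}(M,f) = (-1)^n \sigma_\alpha(M,f)$.
\item The equivariant signature defines a homomorphism $\sigma: \Delta_{2n} \to \Z[\Qbar^\times]$.
\item If $N$ is a closed oriented $4k$-manifold, then
$$\sigma(M \times N, f \times \mathrm{id}) = \sign(N)\, \sigma(M,f).$$
\end{enumerate}
\end{prop}
\begin{proof}
Recall that if $I$ is a totally isotropic subspace of a nondegenerate Hermitian space, then the whole space has the same signature as $I^\perp / I$. Taking $I = \bigoplus_{r>1} H_{r\alpha}$ inside $H_{(\alpha)}$ proves (1). Claim (2) follows from $h(\bar x, \bar y) = (-1)^n \overline{h(x,y)}$.

If $I \subset H$ is totally isotropic and $f^*$-stable, then it is the sum of its intersections with the $H_{(\alpha)}$. By (1), we may therefore compute $\sigma$ on $I^\perp / I$. When $(M,f)$ is the boundary of $(W,F)$, the image $I$ of $H^n(W;\C)$ is stable and satisfies $I^\perp = I$ by Poincar\'e--Lefschetz duality. This proves (3). For (4), take
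$$I = \bigoplus_{j > 0} H^{n+j}(M;\C) \otimes H^{2k-j}(N;\C).$$
Then $I^\perp / I = H \otimes H^{2k}(N;\C)$ with the tensor product form.
\end{proof}

Rationally, these signatures and the Pontryagin numbers are the only invariants.

\begin{thm}[Kreck \cite{Kr}]\label{KreckThm}
Let $n \geq 2$. A class $[M,f] \in \Delta_{2n}$ has finite order if and only if $\sigma(M,f) = 0$ and all Pontryagin numbers of $M$ vanish.
\end{thm}

\begin{rem}
Kreck's theorem is integral. It says that $[M,f]$ is determined by the Witt class of the isometric structure on the middle cohomology, together with the oriented bordism classes of $M$ and of the mapping torus of $f$. The form stated above follows because a Witt class with vanishing signatures has finite order (see \cite{Lev, Mil2, Kr}), and because odd dimensional oriented bordism groups are finite.
\end{rem}

\section{The Hodge index theorem for automorphisms of infinite order}\label{IndexSect}

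Throughout this section, $X$ is a compact K\"ahler manifold of pure complex dimension $n$, the map $f$ is a holomorphic automorphism of $X$, and $e$ is the elliptic part of $f^*$ on $H^*(X;\C)$. Our goal is the following formula.

\begin{thm}\label{IndexThm}
We have
$$\sigma(X,f) = \rad \Bigl( \sum_{p,q} (-1)^q \ch H^{p,q}(X) \Bigr).$$
\end{thm}

\begin{war}
One cannot simply discard the eigenvalues off the unit circle. Let $E$ be an elliptic curve, and let a matrix in $\mathrm{SL}_2(\Z)$ with eigenvalues $\lambda > 1 > \lambda^{-1}$ act on $E \times E$. The sum in parentheses is $2[1] - [\lambda^2] - [\lambda^{-2}]$, whereas $\sigma_1 = 0$.
\end{war}

We start with a lemma on convex cones.

\begin{lem}\label{ConeLemma}
Let $V$ be a finite dimensional real vector space, and let $C \subset V$ be a nonempty subset closed under addition and under multiplication by positive scalars. If $g \in \mathrm{GL}(V)$ satisfies $g(C) \subset C$, then $C$ contains a vector fixed by the elliptic part of $g$.
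\end{lem}
\begin{proof}
Let $\beta$ be an eigenvalue of $g$ that is not a positive real number. Its argument is $\pm\theta$ with $0 < \theta \leq \pi$. The least $m \geq 1$ with $m\theta \geq \pi/2$ satisfies $m \theta \leq \pi$, so that $\mathrm{Re}(\beta^m) \leq 0$. Hence the polynomial
$$Q_\beta(t) := t^{2m} - 2\, \mathrm{Re}(\beta^m)\, t^m + |\beta|^{2m}$$
has nonnegative coefficients and vanishes at $\beta$ (cf. \cite{Poi}).

Let $Q$ be the product of the polynomials $Q_\beta^{\dim V}$ over all such $\beta$, and choose $v \in C$. Since $Q$ is nonzero and has nonnegative coefficients, $Q(g)v$ lies in $C$. Since $Q(g)$ annihilates the generalized eigenspaces of all these $\beta$, the vector $Q(g)v$ lies in the sum of the generalized eigenspaces of positive eigenvalues. The elliptic part is the identity on this sum.
\end{proof}

\begin{prop}\label{FixedClass}
The map $e$ is a graded ring automorphism of $H^*(X;\C)$ that preserves the Hodge decomposition and fixes a K\"ahler class.
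\end{prop}
\begin{proof}
The first two properties are inherited from $f^*$. For the last one, apply Lemma \ref{ConeLemma} to the K\"ahler cone in $H^{1,1}(X;\R)$.
\end{proof}

\begin{cor}\label{LefschetzCor}
If $p + q < n$, then the arguments of the eigenvalues of $f^*$ on $H^{p,q}(X)$ occur, with at least the same multiplicities, among the arguments of its eigenvalues on $H^{p+1,q+1}(X)$. If $p + q = n-1$, then
$$\rad \ch H^{p,q}(X) = \rad \ch H^{p+1,q+1}(X).$$
\end{cor}
\begin{proof}
Multiplication by an $e$-invariant K\"ahler class commutes with $e$. By the hard Lefschetz theorem it is injective on $H^{p,q}(X)$ for $p+q < n$, and it maps onto $H^{p+1,q+1}(X)$ for $p+q = n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IndexThm}]
Let $\omega$ be a K\"ahler class fixed by $e$. For $a + b \leq n$, the subspace $P^{a,b} \subset H^{a,b}(X)$ of $\omega$-primitive classes is $e$-stable. Fix $\alpha$, and let $d^{a,b}$ be the dimension of the $\alpha$-eigenspace of $e$ on $P^{a,b}$.

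By the Lefschetz decomposition, $H^*(X;\C)$ is the direct sum of the $e$-stable subspaces $\omega^j P^{a,b}$ with $0 \leq j \leq n-a-b$, and each of them is $e$-equivariantly isomorphic to $P^{a,b}$. Therefore the coefficient of $[\alpha]$ on the right hand side of the theorem is
\begin{equation}\label{PrimitiveSum}
\sum_{a+b \leq n} d^{a,b} \sum_{j=0}^{n-a-b} (-1)^{b+j} = \sum_{\substack{a + b \leq n \\ n-a-b \text{ even}}} (-1)^b d^{a,b}.
\end{equation}

The summands with $a + b + 2j = n$ form an $h$-orthogonal decomposition of $H^n(X;\C)$. Put $k = a+b$. The Hodge--Riemann relations say that
$$i^{a-b} (-1)^{k(k-1)/2} \int_X x \cup \bar x \cup \omega^{2j} > 0$$
for all nonzero $x \in P^{a,b}$. Since $k \equiv n \pmod 2$, the constant in front equals $(-1)^b i^{k^2} = (-1)^b i^{n^2}$. Thus $(-1)^b h$ is positive definite on $\omega^j P^{a,b}$, and the signature of $h$ on the $\alpha$-eigenspace of $e$ is also given by (\ref{PrimitiveSum}). By Proposition \ref{BasicProps} (1), this signature is $\sigma_\alpha(X,f)$.
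\end{proof}

\section{Galois symmetry and nonalgebraic bordism classes}\label{GaloisSect}

This section is devoted to the proof of the main theorem.

\begin{thm}\label{MainThm}
For every $n \geq 2$ there are complex tori $T_1, T_2, \ldots$ of dimension $n$, with holomorphic automorphisms $f_1, f_2, \ldots$, having the following properties.
\begin{enumerate}
\item The classes $[T_j, f_j]$ are linearly independent in $(\Delta_{2n} / \Delta^\alg_{2n}) \otimes \Q$.
\item If $n \geq 3$ and $N$ is a closed oriented $4k$-manifold of nonzero signature, then the classes $[T_j \times N, f_j \times \mathrm{id}]$ are linearly independent in $(\Delta_{2n+4k} / \Delta^\alg_{2n+4k}) \otimes \Q$.
\end{enumerate}
\end{thm}

We first find a symmetry of the signatures of algebraic automorphisms (Proposition \ref{GaloisProp}). We then construct the tori, and finally linear functionals that vanish on symmetric elements but detect the tori.

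\subsection{Signatures of algebraic automorphisms}

Let $\Qcm \subset \Qbar$ be the compositum of all CM fields. It contains every totally real number field, it is Galois over $\Q$, and complex conjugation is central in its Galois group. We write
$$\Gamma := \Gal(\Qbar / \Q) \quad \text{and} \quad \Gamma_0 := \Gal(\Qbar / \Qcm).$$
These groups act on $\Z[\Qbar^\times]$. Note that $\rad$ does not commute with the action.

\begin{prop}\label{GaloisProp}
Let $f$ be an automorphism of a smooth projective variety $X$ of pure dimension $n$.
\begin{enumerate}
\item We have $\sigma(X,f) = \rad(\rho)$ for some $\Gamma_0$-invariant $\rho \in \Z[\Qbar^\times]$.
\item If $n = 2$, then $\sigma(X,f) = \rad(\rho) + \tau$, where $\rho$ is $\Gamma$-invariant and $\tau$ is supported on the roots of unity.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Theorem \ref{IndexThm}, it suffices to show that the characteristic polynomial of $f^*$ on each $H^{p,q}(X)$ has coefficients in $\Qcm$.

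Let $D$ be the endomorphism algebra of the rational Hodge structure $H^{p+q}(X;\Q)$. It contains $f^*$. As $X$ is projective, this Hodge structure has a polarization, which need not be preserved by $f^*$. Taking adjoints is a positive involution on $D$. It follows that $D$ is a product of simple algebras $D_s$ whose centers $Z_s$ are totally real or CM fields (see \cite[\S 21]{Mum}). The character of an irreducible complex representation of $D$ is the composition of a projection $D \to D_s$, the reduced trace $D_s \to Z_s$, and an embedding $Z_s \to \C$. Hence every element of $D$ has trace in $\Qcm$ on the representation $H^{p,q}(X)$. Applying this to all powers of $f^*$ and using Newton's identities proves the claim.

(2) By Corollary \ref{LefschetzCor}, the contributions of $H^1$ and $H^3$ to Theorem \ref{IndexThm} cancel. What remains is
$$\sigma(X,f) = \rad \bigl( \ch H^0 - \ch H^2 + \ch H^4 \bigr) + 2 \rad \bigl( \ch H^{2,0} + \ch H^{0,2} \bigr).$$
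The characters $\ch H^j$ are $\Gamma$-invariant, as $f^*$ is defined over $\Q$. Let $L$ be the orthogonal complement of the N\'eron--Severi group in $H^2(X;\Z)/\mathrm{torsion}$. Then $L \otimes \R$ is the orthogonal sum of two $f^*$-stable subspaces: the real part of $H^{2,0} \oplus H^{0,2}$, which is positive definite, and a subspace of type $(1,1)$, which is negative definite because it is orthogonal to an ample class on each component of $X$. So $f^*$ preserves a definite form on the lattice $L$, and has finite order there. Its eigenvalues on $H^{2,0} \oplus H^{0,2}$ are therefore roots of unity.
\end{proof}

\subsection{Generic automorphisms of complex tori}

From now on we fix $n \geq 2$.

\begin{defn}[cf. \cite{Voi}]
A monic polynomial $P \in \Z[t]$ of degree $2n$ is \emph{admissible} if $P(0) = 1$, if $P$ has no real roots, and if its Galois group is the symmetric group $S_{2n}$.
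\end{defn}

\begin{lem}\label{ExistenceLemma}
There are infinitely many admissible polynomials with pairwise distinct splitting fields.
\end{lem}
\begin{proof}
Suppose that finitely many have been found. Choose distinct primes $p_1, p_2, p_3 > 2n$ such that $p_1$ splits completely in all their splitting fields. We pick monic polynomials of degree $2n$ with constant term $1$ as follows.
\begin{enumerate}
\item Modulo $p_1$, take the minimal polynomial of a generator of the group of elements of norm one in $\mathbb{F}_{p_1^{2n}}$. This group has more than $p_1^n$ elements, so it lies in no proper subfield.
\item Modulo $p_2$, multiply an irreducible polynomial of degree $2n-1$ by the appropriate linear factor.
\item Modulo $p_3$, multiply $2n-2$ distinct linear factors with nonzero roots by an irreducible quadratic with the appropriate constant term. Such a quadratic exists because each fibre of the norm $\mathbb{F}_{p_3^2}^\times \to \mathbb{F}_{p_3}^\times$ has more than two elements.
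\end{enumerate}
Let $P_0 \in \Z[t]$ be a monic common lift with $P_0(0) = 1$, and put $P = P_0 + c\, p_1 p_2 p_3\, t^2$. Since $P_0$ is positive near $0$ and near $\pm\infty$, the polynomial $P$ is positive on $\R$ for a large integer $c$. Its Galois group is transitive and contains a $(2n-1)$-cycle and a transposition, so it is $S_{2n}$. Its splitting field is new, since $p_1$ does not split completely in it.
\end{proof}

\begin{cons}\label{TorusCons}
Let $P$ be admissible, and number its roots $a_1, \ldots, a_{2n}$ so that $a_{n+j} = \bar a_j$ for $1 \leq j \leq n$. Evaluation at $a_1, \ldots, a_n$ embeds $\Z[t]/(P)$ as a lattice in $\C^n$. We denote the quotient torus by $T_P$. Since $P(0) = 1$, multiplication by $t$ induces a holomorphic automorphism $f_P$ of $T_P$.
\end{cons}

The eigenvalues of $f_P^*$ on $H^{1,0}(T_P)$ are $a_1, \ldots, a_n$, and the cohomology of $T_P$ is the exterior algebra on $H^1$. As $\rad [a_j \bar a_j] = 1$, Theorem \ref{IndexThm} gives
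\begin{equation}\label{TorusSignature}
\sigma(T_P, f_P) = \rad \prod_{j=1}^n \bigl(1 + [a_j]\bigr)\bigl(1 - [\bar a_j]\bigr) = \rad \prod_{j=1}^n \bigl([a_j] - [\bar a_j]\bigr).
\end{equation}

\subsection{Detecting the tori}

Let $P$ be admissible, with its roots numbered as above. The group $\Gamma$ permutes the roots, and thereby acts on
$$V_P := \Q^{2n} / \Q \cdot (1, \ldots, 1).$$
This is the standard representation of $S_{2n}$. It is irreducible, and its kernel in $\Gamma$ corresponds to the splitting field of $P$.

\begin{cons}\label{FunctionalCons}
Since $a_1 \cdots a_{2n} = 1$, sending the $j$-th basis vector to $a_j$ defines a $\Gamma$-equivariant map
$$V_P \to \Qbar^\times \otimes_\Z \Q.$$
The $a_j$ are not roots of unity, because $S_{2n}$ is not Abelian. So the map is nonzero, and hence injective. Its target is a union of finite dimensional representations of finite quotients of $\Gamma$, and is therefore semisimple. Choosing an equivariant retraction, we obtain a $\Gamma$-equivariant homomorphism
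$$\pi: \Qbar^\times \to V_P$$
that sends $a_j$ to the class of the $j$-th basis vector.

The polynomial
$$R(x) := \prod_{j=1}^n (x_j - x_{n+j})$$
is a well defined function on $V_P$. We define an additive map
$$\Lambda_P: \Z[\Qbar^\times] \to \Q, \qquad [\beta] \mapsto R(\pi(\beta)).$$
\end{cons}

\begin{lem}\label{VanishingLemma}
The map $\Lambda_P$ has the following properties.
\begin{enumerate}
\item We have $\Lambda_P \circ \rad = \Lambda_P$, and $\Lambda_P[\zeta] = 0$ for every root of unity $\zeta$.
\item It vanishes on all $\Gamma$-invariant elements.
\item If $n \geq 3$, it vanishes on all $\Gamma_0$-invariant elements.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Complex conjugation interchanges $x_j$ and $x_{n+j}$. Hence all the linear forms $x_j - x_{n+j}$ vanish on $\pi(r)$ when $r$ is real, and they take the same values on $\pi(\beta)$ and $\pi(\beta / |\beta|)$. The second assertion holds because $V_P$ is torsion free.

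For (2) and (3), we first observe that
$$\sum_{w \in A_{2n}} R \circ w = 0.$$
Indeed, the transposition of $1$ and $n+1$ changes the sign of $R$, and it normalizes $A_{2n}$. So the sum is an alternating polynomial in $2n$ variables. It is homogeneous of degree $n < \binom{2n}{2}$, and hence it is zero.

Now let $\rho = \sum m_\beta [\beta]$ be invariant under a subgroup of $\Gamma$ whose image in $S_{2n}$ contains $A_{2n}$. By the equivariance of $\pi$,
$$\Lambda_P(\rho) = \sum_\beta m_\beta\, R(w\, \pi(\beta))$$
for every $w \in A_{2n}$. Averaging over $w$ shows that $\Lambda_P(\rho) = 0$. This proves (2).

For (3), it remains to check that the image $G_0 \subset S_{2n}$ of $\Gamma_0$ contains $A_{2n}$. It is a normal subgroup, and complex conjugation is central in $S_{2n}/G_0$. Complex conjugation is a nontrivial element of $S_{2n}$, which has trivial center, so $G_0$ is nontrivial. As $2n \geq 6$, every nontrivial normal subgroup of $S_{2n}$ contains $A_{2n}$.
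\end{proof}

\begin{lem}\label{DetectionLemma}
We have $\Lambda_P(\sigma(T_P, f_P)) = 2^n$. If $P'$ is an admissible polynomial with a different splitting field, then $\Lambda_P(\sigma(T_{P'}, f_{P'})) = 0$.
\end{lem}
\begin{proof}
By (\ref{TorusSignature}) and Lemma \ref{VanishingLemma} (1), the first number equals
$$\sum_{J \subset \{1, \ldots, n\}} (-1)^{|J|}\, R(\pi(b_J)), \qquad b_J := \prod_{j \notin J} a_j \prod_{j \in J} \bar a_j.$$
The form $x_j - x_{n+j}$ takes the value $-1$ on $\pi(b_J)$ if $j \in J$, and the value $1$ otherwise. So each of the $2^n$ terms equals $1$.

The irreducible representations $V_P$ and $V_{P'}$ have different kernels, so there is no nonzero equivariant map between them. Thus $\pi$ vanishes on the roots of $P'$ and on their products, and the second assertion follows in the same way from (\ref{TorusSignature}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
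Choose admissible polynomials $P_1, P_2, \ldots$ with distinct splitting fields by Lemma \ref{ExistenceLemma}, and put $(T_j, f_j) = (T_{P_j}, f_{P_j})$. By Proposition \ref{BasicProps} (3), the compositions $\Lambda_{P_j} \circ \sigma$ are homomorphisms $\Delta_{2m} \to \Q$ for every $m$.

By Proposition \ref{GaloisProp} and Lemma \ref{VanishingLemma}, these homomorphisms vanish on $\Delta^\alg_{2m}$ for all $m$ if $n \geq 3$, and on $\Delta^\alg_4$ if $n = 2$. By Lemma \ref{DetectionLemma} and Proposition \ref{BasicProps} (4),
$$\Lambda_{P_j} \bigl( \sigma(T_l \times N, f_l \times \mathrm{id}) \bigr) = 2^n \sign(N)\, \delta_{jl}.$$
This proves (2), and taking $N$ to be a point proves (1).
\end{proof}

\begin{ex}
The polynomial $t^6 + t + 1$ has no real roots and is irreducible modulo $2$. Its discriminant $-43531 = -101 \cdot 431$ is squarefree, so its Galois group is generated by transpositions, and being transitive it is $S_6$. Thus the polynomial is admissible, which gives the example in the introduction.
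\end{ex}

\begin{rem}
The square of $[T_P, f_P]$ is algebraic. Indeed, up to orientation, $(T_P \times T_P, f_P \times f_P)$ is diffeomorphic to the abelian variety $E \otimes_\Z \Z[t]/(P)$ with the automorphism $1 \otimes t$, for any elliptic curve $E$. So in Theorem \ref{MainThm} (2), the identity of $N$ cannot be replaced by an arbitrary diffeomorphism with nonzero equivariant signature.
\end{rem}

\section{Diffeomorphisms of zero entropy}\label{EntropySect}

We finish with the positive result. It combines Kreck's theorem with the classical computation of signatures of periodic maps of surfaces (cf. \cite{EE}).

\begin{thm}\label{ZeroEntropyThm}
Let $n \geq 2$, and let $[M,f] \in \Delta_{2n}$ be a class whose equivariant signature is supported on the roots of unity. Then a nonzero multiple of $[M,f]$ is an integral combination of classes of finite order automorphisms of smooth projective $n$-folds. This applies in particular when $f$ has zero topological entropy.
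\end{thm}

Fix an even integer $m \geq 2$. We identify $\C[\mu_m]$ with the algebra of functions on $\Z/m$ by sending $[\zeta]$ to $j \mapsto \zeta^j$. If $f$ is an automorphism of a smooth projective variety $X$ with $f^m = \mathrm{id}$, then by Theorem \ref{IndexThm} the element $\sigma(X,f)$ corresponds to the \emph{signature function}
$$j \mapsto \sum_{p,q} (-1)^q \tr \bigl( (f^j)^* \mid H^{p,q}(X) \bigr).$$
By the K\"unneth formula, the signature function of a product is the product of the signature functions.

\begin{lem}\label{SpanLemma}
For $n \geq 1$, the signature functions of smooth projective $n$-folds span the space of functions $u: \Z/m \to \C$ satisfying $u(-j) = (-1)^n u(j)$.
\end{lem}
\begin{proof}
After multiplying by even dimensional projective spaces with the trivial action, it suffices to treat $n = 1$ and $n = 2$. We will use induced actions. If $m = rd$ and $g$ is an automorphism of $Y$ with $g^d = \mathrm{id}$, then the disjoint union of $r$ copies of $Y$ has an automorphism $f$ that permutes the copies cyclically and satisfies $f^r = g$. Its signature function vanishes outside the subgroup $r\Z / m\Z \cong \Z/d$, and on this subgroup it is $r$ times that of $(Y,g)$.

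Let $n = 1$, and let $d \geq 3$ divide $m$. For $a \in (\Z/d)^\times$, let $g$ act on the Fermat curve $x^d + y^d + z^d = 0$ by multiplying $y$ by $\exp(2 \pi i a / d)$. Every nontrivial power of $g$ has $d$ fixed points, all with the same rotation angle. By the holomorphic Lefschetz formula, the signature function is
$$j \mapsto \pm\, i d \cot(\pi a j / d)$$
for $j \neq 0$ in $\Z/d$, with a sign independent of $j$. For every odd Dirichlet character $\chi$ modulo $d$ we have
$$\sum_{j \in (\Z/d)^\times} \chi(j) \cot(\pi j / d) = \frac{2d}{\pi} L(1,\chi) \neq 0.$$
Hence, as $a$ varies, these functions restrict to a spanning set of the odd functions on $(\Z/d)^\times$. Passing to the induced actions and arguing by induction on $d$, we obtain all odd functions supported on the elements of order $d$ in $\Z/m$. Since an odd function vanishes at $0$ and $m/2$, this settles the case $n = 1$.

For $n = 2$, products of two curves give the squares of the odd functions $\delta_j - \delta_{-j}$, and hence all even functions vanishing at $0$ and $m/2$. The action induced from the identity of $\Proj^2$, with $d = 1$, gives $m \delta_0$. The action induced from the involution of $\Proj^1 \times \Proj^1$ exchanging the factors, with $d = 2$, gives $m \delta_{m/2}$.
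\end{proof}

\begin{proof}[Proof of Theorem \ref{ZeroEntropyThm}]
Choose an even $m$ with $\sigma(M,f) \in \Z[\mu_m]$. By Proposition \ref{BasicProps} (2) and Lemma \ref{SpanLemma}, $\sigma(M,f)$ is a complex linear combination of equivariant signatures of finite order automorphisms of projective $n$-folds. All these elements lie in $\Z[\mu_m]$, so the coefficients can be taken to be rational. Subtracting the corresponding combination from $[M,f]$ leaves a class $x \in \Delta_{2n} \otimes \Q$ with $\sigma(x) = 0$.

By Thom's theorem \cite{Th}, the oriented bordism class underlying $x$ is a rational combination of products of even dimensional projective spaces. Let $y \in \Delta_{2n} \otimes \Q$ be this combination, equipped with the identity maps. Then $\sigma(y)$ is a multiple of $[1]$. Its coefficient is the signature of the underlying class of $x$, which is $\sum_\alpha \sigma_\alpha(x) = 0$ by Proposition \ref{BasicProps} (1). Theorem \ref{KreckThm} now shows that $x = y$, proving the first assertion.

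Finally, by Yomdin's theorem \cite{Yom}, the topological entropy of a $C^\infty$ diffeomorphism of a closed manifold is at least the logarithm of its spectral radius on cohomology. If the entropy is zero, then the eigenvalues of $f^*$ are nonzero algebraic integers all of whose conjugates have modulus at most one. By Kronecker's theorem they are roots of unity.
\end{proof}

\end{document}
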